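\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{II}}
\newcommand{\boM}{\mathcal{M}}
\newcommand{\boR}{\mathcal{R}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\boD}{\mathcal{D}}
\newcommand{\err}{\mathfrak{e}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title[The width of $3$-balls with non-negative Ricci curvature]{A sharp width estimate for $3$-balls with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

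\begin{abstract}
Let $g$ be a Riemannian metric on the $3$-ball $B$ with $\Ric\ge0$ and $\ii_{\p B}\ge g_{|\p B}$. We prove that the Almgren--Pitts width of $(B,g)$ is at most $\pi$, with equality only for the Euclidean unit ball. Hence $(B,g)$ contains a free boundary minimal surface of index one and area at most $\pi$. L.~Mazet and A.~Mendes obtained this bound, for disks, under non-negative sectional curvature. The proof rests on an analogue of the Hawking mass for minimal surfaces that meet $\p B$ at a variable angle.
\end{abstract}

\maketitle

\section{Introduction}

A lower curvature bound should force a manifold to be small, and min-max theory offers a natural measure of size: the width, which is the least area needed to sweep the manifold out. F.C.~Marques and A.~Neves~\cite{MN} proved that a $3$-sphere with positive Ricci curvature and scalar curvature at least $6$ has width at most $4\pi$, with equality only for the round sphere.

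For manifolds with boundary the model is the Euclidean unit ball, and the corresponding assumptions are
\begin{equation}\label{eq:hyp}
\Ric\ge0,\qquad \ii_{\p B}\ge g_{|\p B}.
\end{equation}
By A.~Fraser and M.~Li~\cite[Theorem~2.11]{FL}, a compact connected $3$-manifold with non-empty boundary that satisfies them is diffeomorphic to the ball $B$. Building on~\cite{Me}, L.~Mazet and A.~Mendes proved the following.

\begin{thm}[\cite{MM}]\label{th:MM}
Under \eqref{eq:hyp}, the Simon--Smith width $W(B,g)$ is the least area of a free boundary minimal disk. A disk $\Delta$ of this area has index one and $L(\p\Delta)\le2\pi$, with equality only in the Euclidean unit ball.
\end{thm}

This bounds a length, whereas the theorem of Marques and Neves bounds the width itself. Mazet and Mendes raise the problem of estimating the area and the width, and they obtain $|\Delta|\le\pi$ when the \emph{sectional} curvature is non-negative. Their argument uses Hessian comparison for the distance to $\p B$, which is not available under \eqref{eq:hyp}.

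The difference between the two assumptions matters. Escobar's conjecture on the first Steklov eigenvalue holds for non-negative sectional curvature~\cite{XX}, but fails under \eqref{eq:hyp}~\cite{GH,SWW}. On the positive side, X.~Wang~\cite{WX} proved that \eqref{eq:hyp} implies $|\p B|\le4\pi$, with equality only for the unit ball. Isoperimetric comparison under \eqref{eq:hyp} is the subject of the recent preprint~\cite{Iso}, but the isoperimetric profile bounds the width only from below.

Our main result is the sharp bound for the Almgren--Pitts width $\omega(B,g)$, whose definition is recalled in Subsection~\ref{subsec:width}.

\begin{thm}\label{th:main}
If $g$ satisfies \eqref{eq:hyp}, then $\omega(B,g)\le\pi$. Equality holds if and only if $(B,g)$ is isometric to the Euclidean unit ball.
\end{thm}

By the min-max theory of M.~Li and X.~Zhou~\cite{LZ} and a theorem of Z.~Wang~\cite[Theorem~1.1]{WZ}, under \eqref{eq:hyp} the width is the area of a free boundary minimal surface of multiplicity one, index one and least area. This gives the next statement.

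\begin{cor}\label{cor:main}
If $g$ satisfies \eqref{eq:hyp}, there is an embedded free boundary minimal surface $\Sigma$ in $(B,g)$, of least area among all such surfaces, for which:
\begin{itemize}
\item $|\Sigma|=\omega(B,g)$;
\item $\Sigma$ has index one;
\item $|\Sigma|\le\pi$, with equality if and only if $(B,g)$ is the Euclidean unit ball.
\end{itemize}
\end{cor}

One always has $\omega\le W$. If $\Sigma$ is a disk, then $\omega=W$ by Theorem~\ref{th:MM}, and so $|\Delta|\le\pi$. Our sweepouts may change topology, and we do not prove $W\le\pi$ in the case $\omega<W$.

Let us describe the idea of the proof. To a surface $\Sigma$ meeting $\p B$ at a variable angle $\theta$ we associate the \emph{mass}
\[
\boM(\Sigma)=2|\Sigma|+\int_{\p\Sigma}\frac{\cos^2\theta}{\sin\theta}.
\]
It equals $2\pi$ for every plane section of the unit ball. Suppose that connected minimal surfaces move monotonically, with normal speed $2\sin^2\theta/(\cos\theta\,(2+\sin^2\theta))$ along their boundary. A formal computation then gives
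\[
\frac{d}{dt}\boM\le2(2\pi-\boM)_+.
\]
So a motion that starts from a point of $\p B$ should never exceed area $\pi$. It cannot be expected to remain smooth, and we do not construct it. We work instead with the level sets of a solution to an elliptic problem that approximates it. This problem is designed so that jumps are crossed by level sets of controlled area.

The scheme is modelled on the Geroch monotonicity for inverse mean curvature flow~\cite{Ge,HI}. We borrow the elliptic regularization of~\cite{ES,HI}, and the combination of a divergence identity with the Gauss--Bonnet formula on level sets from~\cite{AMO,St}. As far as we know, the mass $\boM$ and the motion above are new.

\subsection*{Organization of the paper}
Section~\ref{sec:prel} contains facts on the width and the basic inequality for the mass. In Section~\ref{sec:pde} we solve the elliptic problem. In Section~\ref{sec:mono} we prove the monotonicity formula for its level sets. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}.

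\subsection*{Notations}
We assume \eqref{eq:hyp} throughout. The outward unit normal to $\p B$ is $\nu$, and $\ii(X,Y)=(\nabla_X\nu,Y)$ has trace $H_{\p B}\ge2$. We write $|\cdot|$ for volume or area and $L$ for length. For $U\subset B$, the boundary $\p U$ and the perimeter $P(U)$ are relative to $B$, so they do not count $U\cap\p B$.

\section{Preliminaries}\label{sec:prel}

\subsection{The width}\label{subsec:width}

A \emph{path} is an $L^1$-continuous family $\{\Omega_t\}_{t\in[0,1]}$ of sets of finite perimeter with no concentration of mass. This last condition means that the perimeter of $\Omega_t$ in a ball tends to $0$ with the radius, uniformly in $t$ and in the center. Two sets are \emph{joined below $a$} if they are the ends of a path with $\sup_tP(\Omega_t)<a$. The width is (see~\cite{LZ,LMN})
\[
\omega(B,g)=\inf\{a;\ \emptyset\text{ and }B\text{ are joined below }a\}.
\]
The first lemma is a standard interpolation result that goes back to Almgren and Pitts~\cite{Pi}.

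\begin{lem}\label{lem:interp}
Given $a,\eps>0$, there is $\delta>0$ such that any two sets with $P(\Omega),P(\Omega')\le a$ and $|\Omega\triangle\Omega'|\le\delta$ are joined below $a+\eps$.
\end{lem}

\begin{proof}
By compactness, it suffices to consider $\Omega_i\to\Omega$ with $P(\Omega_i)\le a$ and to join $\Omega_i$ to $\Omega$ along a subsequence. Identify $B$ with a Euclidean ball and cut it into cells by a cubical grid. Take the mesh so fine that the part $C_t$ of a cell $C$ lying below height $t$ always has $P(C_t)\le\eps/2$. After a generic translation of the grid and passing to a subsequence, the faces carry no perimeter of these sets, and the traces of $\Omega_i$ on the faces converge in $L^1$ to those of $\Omega$.

Replace $\Omega_i$ by $\Omega$ in one cell at a time. By lower semicontinuity in each cell, the resulting sets have perimeter at most $a+o(1)$. Two consecutive ones, $E$ and $E'$, agree outside a cell $C$. They are joined by $E\setminus C_t$, followed by $E'\setminus C_t$ run backwards.
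\end{proof}

\begin{lem}\label{lem:contract}
If $P(\Omega)<a$, then $\Omega$ is joined below $a$ to $\emptyset$ or to $B$.
\end{lem}

\begin{proof}
Minimize $P$ among the sets joined to $\Omega$ below $a$. By Lemma~\ref{lem:interp}, a limit $E$ of a minimizing sequence belongs to this class, and so does every set close to $E$ with no larger perimeter. Thus $E$ minimizes $P$ in an $L^1$-neighborhood of itself. By~\cite{Gr}, $\p E$ is a smooth stable free boundary minimal surface, possibly empty. There is no closed minimal surface in $B$~\cite[Lemma~2.2]{FL}. On a component with boundary, the constant function has negative second variation by \eqref{eq:hyp}. Hence $\p E=\emptyset$.
\end{proof}

\subsection{Surfaces and their mass}

In this subsection $\Sigma$ is a compact connected embedded surface, transverse to $\p B$, with possibly empty boundary $\p\Sigma=\Sigma\cap\p B$. It has a unit normal $N$, second fundamental form $A$, mean curvature $H=\Div_\Sigma N$ and Gauss curvature $K$. We set $V=\Ric(N,N)+|A|^2\ge H^2/2$. Along $\p\Sigma$, we denote by $k$ the geodesic curvature in $\Sigma$, and we write $c=\cos\theta=-(N,\nu)$ and $s=\sin\theta>0$.

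With $C$ depending only on $g$, we have
\begin{gather}
\int_{\p\Sigma}s\le C\Big(|\Sigma|+\int_\Sigma|H|\Big),\label{eq:trace}\\
|\Sigma|+|\Sigma|^{1/2}+\diam\Sigma\le C\Big(L(\p\Sigma)+\int_\Sigma|H|\Big),\label{eq:iso}
\end{gather}
where the diameter is measured in $B$. The first inequality is the first variation formula for an extension of $\nu$. In the second, the bound for $|\Sigma|$ is B.~White's isoperimetric inequality~\cite{Wh}, valid in compact strictly mean convex $3$-manifolds without closed minimal surfaces. The other two bounds then follow, after an isometric embedding of $B$ in a Euclidean space, from the Michael--Simon inequality~\cite{MS} and from T.~Miura's version with boundary~\cite{Mi} of P.~Topping's diameter estimate~\cite{To}.

Besides the mass $\boM(\Sigma)=2|\Sigma|+\int_{\p\Sigma}c^2/s$, we consider
\[
\boR(\Sigma)=\int_{\p\Sigma}\Big(2k-\frac{H_{\p B}}{s}\Big)-\int_\Sigma V,\qquad
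\boE(\Sigma)=\int_\Sigma(\tr_\Sigma\Ric+H^2)+\int_{\p\Sigma}\frac{H_{\p B}-2}{s}\ge0.
\]
The quantity $\boR$ will bound the rate of change of the mass.

\begin{lem}\label{lem:mass}
We have
\begin{itemize}
\item[(a)] $\boR\le2(2\pi-\boM)+4|\Sigma|\le4\pi$;
\item[(b)] $\boR\le2(2\pi-\boM)_+$;
\item[(c)] $\boR\le2(2\pi-\boM)_+-\boE/2$, if $\p\Sigma\ne\emptyset$ and $|\Sigma|\le\pi/2$.
\end{itemize}
\end{lem}

\begin{proof}
If $\Sigma$ is closed, then $\boR\le0$ and there is nothing to prove. Otherwise let $\ell=\int_{\p\Sigma}1/s$, so that
\begin{equation}\label{eq:ell}
\ell=\boM-2|\Sigma|+\int_{\p\Sigma}s.
\end{equation}
The Gauss equation reads $2K+V=\tr_\Sigma\Ric+H^2$. Hence $\boE\ge2\int_\Sigma K_+$ and, by the Gauss--Bonnet formula,
\[
\boR=4\pi\chi(\Sigma)-\boE-2\ell.
\]
This gives (a). If $\chi(\Sigma)\le0$ or $\ell\ge2\pi$, then $\boR\le-\boE$, and (b) and (c) hold.

Assume now that $\Sigma$ is a disk and $\ell<2\pi$. The Fiala--Huber isoperimetric inequality~\cite{Hu} states that $L(\p\Sigma)^2\ge2|\Sigma|(2\pi-\int_\Sigma K_+)$. With the Cauchy--Schwarz inequality, it yields
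\[
\ell\int_{\p\Sigma}s\ge L(\p\Sigma)^2\ge|\Sigma|(4\pi-\boE).
\]
If $\boR>0$, then $4\pi-\boE>2\ell$, so $\int_{\p\Sigma}s\ge2|\Sigma|$ and $\ell\ge\boM$ by \eqref{eq:ell}. This proves (b). In any case $2\pi\int_{\p\Sigma}s\ge|\Sigma|(4\pi-\boE)$. Thus $\ell\ge\boM-|\Sigma|\boE/(2\pi)$, which proves (c).
\end{proof}

\section{The elliptic problem}\label{sec:pde}

Fix a point $p\in\p B$. The problem depends on a small number $r>0$, a number $T$ that is large in terms of $r$, and an integer $j$ that is large in terms of both. Positive constants denoted by $C$ or $\gamma$, with or without a numerical index, depend only on $g$ and $p$. Constants $C_r$ may also depend on $r$ and $T$. The symbol $o(1)$ refers to $j\to\infty$ with $r$ and $T$ fixed, and is uniform in all other variables.

\subsection{The boundary condition}

The level sets of a function $u$ move with speed $1/v$, where $v=|\nabla u|$. The law of the introduction is therefore $v=c/s^2+c/2$. We modify it near $\theta=\pi/2$ and near $\theta=0$.

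\begin{lem}\label{lem:law}
For large $j$ there are functions $\theta\in(0,\pi/2]$, $F$ and $\mu$ of $v\ge0$ with the following properties, where $c=\cos\theta$ and $s=\sin\theta$.
\begin{enumerate}
\item $c$ is $C^4$, non-decreasing, zero on $[0,1/j]$ and constant for large $v$. Also $s\ge r$ and $(vs)'\ge s/2$.
\item $v\ge c/(2s^2)$ everywhere, and $v\le3/s^2$ where $s>2r$.
\item $\mu$ is Lipschitz, $\mu'\ge1/2$ and $v\le\mu\le jv$, with $\mu=jv$ on $[0,1/(2j^2)]$.
\item $F$ is $C^1$ and zero on $[0,1/j]$. It satisfies $F'=-\mu\theta'$ and $F=c^2/s+o(1)$.
\item For $v\ge1/j$ we have $\mu\le2v$, $F+\mu cs=2vcs$ and
\[
2vs^2+\mu(1+c^2)\ge(2-o(1))v+2c.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Consider the following functions of $c\in[0,1)$:
\[
\alpha=\frac c{s^2}+\frac{1+c^{1/5}}j,\qquad
v=s^2\Big(\alpha+\frac c2\frac{d\alpha}{dc}\Big)=\frac c{s^2}+\frac c2+\frac{s^2}j\Big(1+\frac{11}{10}c^{1/5}\Big).
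\]
For large $j$, both $\alpha$ and $v-\alpha$ are increasing, and $\alpha=v=1/j$ at $c=0$. So we may regard $c$ and $\alpha$ as functions of $v\ge1/j$. They satisfy
\begin{equation}\label{eq:ode}
0\le\alpha'\le1,\qquad 0<\alpha\le v,\qquad cs^2\alpha'=2(v-s^2\alpha)c'.
\end{equation}
Substitution also gives $\alpha(1+c^2)+2c\le2v+6c^2/j$. Since $c^{1/5}$ is a smooth function of $v$, extending $c$ by $0$ on $[0,1/j]$ gives a $C^4$ function.

Starting at the value of $v$ where $s=2r$, cut $\alpha'$ off smoothly to zero over an interval of length $1/j$, and continue $c$ by the equation in \eqref{eq:ode}. On this interval $c$ and $\alpha$ change by $o(1)$, and afterwards they are constant. So \eqref{eq:ode} and $\alpha(1+c^2)+2c\le(2+o(1))v$ hold for all $v\ge1/j$, and (2) holds. Since $v-s^2\alpha\ge vc^2$, we have $vcc'\le s^2/2$, which completes (1).

For $v\ge1/j$, put $\mu=2v-\alpha$ and $F=\alpha cs$. Then \eqref{eq:ode} gives $F'=\mu c'/s=-\mu\theta'$, and $2vs^2+\mu(1+c^2)=4v-\alpha(1+c^2)$. Finally put $F=0$ on $[0,1/j]$, put $\mu=jv$ on $[0,1/(2j^2)]$, and let $\mu$ be affine on $[1/(2j^2),1/j]$. Items (3)--(5) follow.
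\end{proof}

\subsection{Existence}

Let $\beta$ be a smooth non-increasing function, equal to $j$ on $[0,j^{-5}]$ and to $j^{-2}$ on $[2j^{-5},\infty)$. For a function $u$ we set
\[
v=|\nabla u|,\qquad N=\frac{\nabla u}v,\qquad \sigma=j^{-20},\qquad w=\sqrt{\sigma^2+v^2},\qquad b=(T-u)\beta(v).
\]
Given a smooth function $h\ge0$, which will be supported near $p$, we consider
\begin{equation}\label{eq:pde}
\begin{cases}
\Div(\nabla u/w)=hu-b&\text{in }B,\\
\p_\nu u=-c(v)\,v&\text{on }\p B.
\end{cases}
\end{equation}
The term $hu$ starts the motion at $p$. The term $b$ prevents $u$ from being almost constant on a set of definite volume.

By Lemma~\ref{lem:law}(1), the relation $\Theta(vs)=vc$ defines a non-decreasing $C^4$ function $\Theta$ that vanishes near $0$. The boundary condition is equivalent to the oblique condition $\p_\nu u=-\Theta(|\nabla^{\p B}u|)$. In particular $\nabla u=0$ at every critical point of $u_{|\p B}$. So the second derivative test applies at every local extremum of $u$, including those on $\p B$.

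\begin{prop}\label{prop:exist}
Problem \eqref{eq:pde} has a solution $u\in C^3(B)$, and $0\le u\le T$.
\end{prop}

\begin{proof}
Constants in this proof may depend on all the data. Replace $h$ by $\eps h$ with $\eps\in[0,1]$. For $\eps=0$, the constant $T$ is a solution. The linearized problem is oblique with a negative zeroth order coefficient, so it is invertible. By the estimates of G.~Lieberman and N.~Trudinger~\cite{LT} and Schauder theory, a $C^1$ bound for solutions implies a $C^3$ bound. By the continuity method, it remains to prove a $C^1$ bound.

The maximum principle gives $0\le u\le T$. For the gradient we follow the classical argument for capillary graphs (compare~\cite{Ko}). Let $c_0<1$ be the value of $c$ for large $v$, and extend $\nu$ to a smooth vector field of norm at most $1$. Put $\xi=N+c_0\nu$ and $\Phi=(\nabla u,\xi)$. Then
\[
(1-c_0)v\le\Phi\le2v,\qquad d\Phi=\nabla^2u(\xi,\cdot)+O(v).
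\]
Let $d_0$ be a smooth function equal to the distance to $\p B$ near $\p B$. Consider a maximum point of $e^{\lambda d_0}\Phi$, and assume that $v$ is large there.

Suppose this point is on $\p B$. There $\xi$ is tangent to $\p B$, and differentiating the boundary condition along $\xi$ gives $\nabla^2u(\xi,\nu+c_0N)=O(v)$. The derivative of $\lambda d_0+\log\Phi$ along the outward vector $\nu+c_0N$ is thus at most $C-\lambda(1-c_0^2)$. We fix $\lambda$ so that this is negative. The maximum is then interior.

At the maximum, $\nabla^2u(\xi,\cdot)=O(v)$. Since $(\xi,N)\ge1-c_0$, we get $|\nabla^2u|\le C(S+v)$, where $S$ is the norm of the restriction of $\nabla^2u$ to $N^\perp$. Near this point the equation reads $a^{ik}\nabla_{ik}u=wf(x,u)$, with $a^{ik}=g^{ik}-u^iu^k/w^2$ and $\p_uf\ge j^{-2}$. Differentiate it along $\xi$, and use that the derivatives of $a^{ik}$ with respect to $\nabla u$ are $O(1/v)$. This gives
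\[
Cv\ge a^{ik}\nabla_{ik}\Phi\ge j^{-2}w\Phi+\frac{S^2}v-C(S+v).
\]
Hence $v^2\le Cv$, and $v$ is bounded.
\end{proof}

\subsection{Barriers}\label{subsec:barriers}

Extend $g$ across $\p B$ and take normal coordinates at $p$ with $\p_3=-\nu(p)$. Put
\[
z_\pm=x_3\pm\tfrac14(x_1^2+x_2^2),\qquad D_\rho=B\cap\{z_+<\rho\}.
\]
Since $\ii\ge g$, the restrictions of $z_\pm$ to $\p B$ have a non-degenerate minimum at $p$. So there is $\rho_0>0$ such that the following holds on $D_{9\rho_0}$.
\begin{itemize}
\item We have $0\le z_-\le z_+\le4z_-$ and $1/2\le|\nabla z_\pm|\le2$.
\item The level sets of $z_+$ have $H\ge1/2$, and those of $z_-$ have $H\le-1/2$.
\item They meet $\p B$ at an angle $\vartheta\le\pi/3$, with $\gamma z_\pm\le\sin^2\vartheta\le Cz_\pm$.
\item $D_\rho$ and its complement are connected, and $P(D_\rho)+|D_\rho\cap\p B|\le C\rho$.
\end{itemize}
Fix $C_0\ge8$ such that $\sin\vartheta>2r$ outside $D_{C_0r^2/2}$. Let $Z$ be the closure of $D_{C_0r^2}$, and put $t(\rho)=\min_{B\setminus D_\rho}u$.

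\begin{lem}\label{lem:barrier}
For large $j$ one can choose $h$, supported in $Z$, so that for $C_0r^2\le\rho\le\rho_0$,
\[
u\le C\log(\rho/r^2)\ \text{ on }D_\rho,\qquad t(2\rho)\ge t(\rho)+\gamma_1.
\]
In particular, $u<t_0$ on $Z$ for some $t_0$ independent of $r$, $T$ and $j$. For $t_0\le t<T$, the set $\{u<t\}$ is connected.
\end{lem}

\begin{proof}
On $\{z_-\le2\rho_0\}$ let $\bar u=1+\phi(z_-)$. Here $\phi(0)=0$, $\phi(2\rho_0)\ge T$, and $\phi'(z)\ge C_1/(z+r^2)$ with equality for $z\le\rho_0$. For large $j$ we have $\Div(\nabla\bar u/\bar w)\le-1/4<-T\beta(\bar v)$. If $C_1$ is large, Lemma~\ref{lem:law}(2) gives $s(\bar v)<\sin\vartheta$ outside $D_{C_0r^2/2}$. Hence $\p_\nu\bar u>-\Theta(|\nabla^{\p B}\bar u|)$ there.

To get this boundary inequality everywhere, add to $\bar u$ a function of size at most $1/2$ that is supported in $D_{3C_0r^2/4}$ and vanishes on $\p B$. We take its normal derivative non-negative, and large on $D_{C_0r^2/2}$. Then choose $h$ so large on its support that $\Div(\nabla\bar u/\bar w)<h\bar u-T\beta(\bar v)$ everywhere. Now $u-\bar u$ cannot have a positive maximum, which proves the first estimate.

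On $B\setminus D_\rho$ let $\underline u=t(\rho)+\gamma\phi(z_+/\rho)$, where now $\phi(1)=0$ and $\phi'(x)=e^{-1/(2-x)}$ on $[1,2)$. We extend $\underline u$ by a constant outside $D_{2\rho}$. As $T$ is large, $\underline u\le T-1$. Suppose $u-\underline u$ has a negative minimum. It is not attained on $\{z_+=\rho\}$. Nor is it attained where $\underline v=0$, since there $\Delta u=-\sigma b<0$.

If $\gamma$ is small, Lemma~\ref{lem:law}(2) gives $s(\underline v)>\sin\vartheta$. So $\p_\nu\underline u<-\Theta(|\nabla^{\p B}\underline u|)$ where $\underline v>0$, and the minimum is interior. Finally,
\[
\Div\frac{\nabla\underline u}{\underline w}\ge\frac{\underline v}{2\underline w}-C_r\frac{\sigma^2\underline v\,(1+\log^2\underline v)}{\underline w^3}.
\]
The right side is positive if $\underline v\ge j^{-5}$. Otherwise it is at least $-C_r\log^2j>-j\ge-b$. Both cases contradict \eqref{eq:pde}. Hence $u\ge\underline u$, which is the second estimate.

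Every component of $\{u<t\}$ contains a local minimum of $u$. This minimum lies in the connected set $Z$, because $\Delta u=-\sigma b$ at critical points outside $Z$.
\end{proof}

\subsection{The flux}

From now on $u$ is the solution given by Lemma~\ref{lem:barrier}. By Sard's theorem almost every $t$ is a regular value. For such $t$, the level set $\Sigma_t=\{u=t\}$ meets $\p B$ at the angle $\theta(v)$, and $|\nabla^{\p B}u|=vs$.

For a union $\Sigma$ of components of $\Sigma_t$, define the \emph{flux} $I(\Sigma)=\int_\Sigma v/w\le|\Sigma|$. By the coarea formula,
\begin{equation}\label{eq:fluxarea}
\int\big(|\Sigma_t|-I(\Sigma_t)\big)\,dt=\int_Bv\Big(1-\frac vw\Big)\le\sigma|B|.
\end{equation}
Let $t\ge t_0$ be regular and let $U$ be a union of components of $\{u>t\}$. Integrating \eqref{eq:pde} over $B\setminus(U\cup Z)$ gives
\begin{equation}\label{eq:flux}
I(\p U)+\int_{B\setminus(U\cup Z)}b\le Cr^2+|\p B\setminus U|.
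\end{equation}
In particular, for $t_0\le t<t'$,
\begin{equation}\label{eq:crude}
\int_t^{t'}|\Sigma_a|\,da\le C(t'-t+\sigma),\qquad
\big|\{v\le j^{-5},\ t_0\le u\le T-1\}\big|\le\frac Cj.
\end{equation}

\section{Monotonicity of the mass}\label{sec:mono}

\subsection{Two pointwise inequalities}

On $\{u>t_0,\ v>0\}$ put $\psi=bw/v$ and $H=\Div N$. Equation \eqref{eq:pde} says that
\begin{equation}\label{eq:y}
y:=H+\psi=-\frac{\sigma^2}{w^2}\frac{\p_Nv}v.
\end{equation}
Define
\[
G=-(T-u)\int_0^v\mu(x)\beta'(x)\frac{\sigma^2+x^2}{x^2}\,dx,\qquad
X=\mu\,(yN-\nabla_NN)+(2+G)\frac{\nabla u}w.
\]
We have $0\le G\le4Tj^{-3}$. We write $X=X_1+X_2$ for the two terms above. On $\p B$ let $\tau=\nabla^{\p B}u/|\nabla^{\p B}u|$. The symbols $V$ and $k$ refer to the level sets.

\begin{lem}\label{lem:point}
Put $D=H^2+\mu^2y^2+(1-v/w)$. Almost everywhere on $\{u>t_0,\ v>0\}$,
\begin{align}
\Div X&\le-vV-\tfrac j8vD+o(1)(1+v)&&\text{in }B,\label{eq:bulk}\\
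\Div_{\p B}(F\tau)-(X,\nu)&\le v\big(2sk-H_{\p B}+o(1)\big)&&\text{on }\p B.\label{eq:bdry}
\end{align}
\end{lem}

\begin{proof}
Let $Y=\nabla_NN-HN$, so that $X_1=\mu(\psi N-Y)$. The Ricci identity gives $\Div Y=V-H^2$. Moreover $\nabla_NN=\nabla^\Sigma v/v$, where $\nabla^\Sigma$ is the gradient along the level set. By \eqref{eq:y},
\[
\p_N\psi=w\,\p_ub+\frac wv\,\p_vb\,\p_Nv+\psi y.
\]
Since $\psi H+H^2+\psi y=y^2$, we obtain
\[
\Div X_1=-\mu V-\mu'\frac{|\nabla^\Sigma v|^2}v-\Big(\frac{\mu'vw^2}{\sigma^2}-\mu\Big)y^2+\mu w\,\p_ub+\mu\frac wv\,\p_vb\,\p_Nv.
\]
On the other hand,
\[
\Div X_2=-(2+G)b+\frac{v^2}w\,\p_uG+\frac vw\,\p_vG\,\p_Nv.
\]
The two terms in $\p_Nv$ cancel by the choice of $G$. As $b\ge0$, $\p_ub\le0$ and $\p_uG\le0$,
\[
\Div X\le-\mu V-\Big(\frac{\mu'vw^2}{\sigma^2}-\mu\Big)y^2.
\]
If $v<1/(2j^2)$, the bracket equals $jv^3/\sigma^2$, and $(\mu-v)V\ge(j-1)vH^2/2$. Otherwise the bracket is at least $v^3/(4\sigma^2)$, and $H^2\le2y^2+2\psi^2$ with $\psi\le2Tj^{-2}$. In both cases $\mu\le jv$ and $v(1-v/w)\le\sigma$. Since $\sigma=j^{-20}$, inequality \eqref{eq:bulk} follows.

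On $\p B$, let $e$ be a unit tangent to the level curve and let $\kappa=\Div_{\p B}\tau$. We have $N=s\tau-c\nu$, and the outward conormal of the level set is $c\tau+s\nu$. Thus $k=c\kappa+s\,\ii(e,e)$. Also
\begin{align*}
(Y,\nu)&=-s\,\p_\tau c+c\Div_{\p B}(s\tau)-s^2\ii(\tau,\tau)-c^2H_{\p B}\\
&=\p_\tau\theta+cs\kappa-\ii(\tau,\tau)-c^2\ii(e,e).
\end{align*}
Suppose $v\ge1/j$. By Lemma~\ref{lem:law}(4) the terms in $\p_\tau\theta$ cancel. By Lemma~\ref{lem:law}(5), the left side of \eqref{eq:bdry} then equals
\[
2vsk-\mu\,\ii(\tau,\tau)-(2vs^2+\mu c^2)\,\ii(e,e)+c\Big(\mu\psi+(2+G)\frac vw\Big).
\]
The coefficients $\mu$ and $2vs^2+\mu c^2$ are each at least $v$, and their sum is at least $(2-o(1))v+2c$. The last term is at most $2c+o(1)v$. Since $\ii\ge g$, we get \eqref{eq:bdry}.

If $v<1/j$, then $c=F=0$ and $k=\ii(e,e)$. The left side is $-\mu\,\ii(\tau,\tau)\le v(2k-H_{\p B})$.
\end{proof}

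\subsection{Integration along a branch}

For a component $\Sigma$ of a regular level set, put
\[
Q(\Sigma)=\int_\Sigma(X,N)+\int_{\p\Sigma}F,\qquad \boD(\Sigma)=\int_\Sigma D.
\]
The quantity $Q$ approximates the mass. Indeed, $s\ge r$, \eqref{eq:trace} and \eqref{eq:iso} give successively
\begin{equation}\label{eq:QM}
\begin{gathered}
L(\p\Sigma)\le C_r\big(|\Sigma|+\sqrt{|\Sigma|\boD}\big),\qquad
|Q-\boM|\le C_r\sqrt{|\Sigma|\boD}+o(1)|\Sigma|,\\
1\le C_r(|\Sigma|+\boD).
\end{gathered}
\end{equation}

Lemma~\ref{lem:mass} requires connected surfaces, so we follow one component at a time. Put $t_1=t_0+1$ and let $q$ be a point with $u(q)>t_1$. For regular $t\in(t_0,u(q))$, let $U_t$ be the component of $\{u>t\}$ that contains $q$, and let $\Gamma_t=\p U_t$. We call $\{\Gamma_t\}$ the \emph{branch} of $q$. Each $\Gamma_t$ is connected, because $U_t$ and $\{u<t\}$ are connected and $B$ is simply connected.

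From now on $\err$ denotes any non-negative measure of total mass $o(1)$.

\begin{prop}\label{prop:mono}
Summing over the components $\Sigma$ of $\Sigma_t$, we have
\begin{equation}\label{eq:small}
\int_{t_1}^T\sum_\Sigma\Big(|Q-\boM|+\int_\Sigma|H|\Big)\,dt=o(1).
\end{equation}
Along every branch, in the sense of distributions on $(t_1,u(q))$,
\begin{equation}\label{eq:mono}
\frac d{dt}Q(\Gamma_t)\le\boR(\Gamma_t)+\err.
\end{equation}
\end{prop}

\begin{proof}
Let $f\ge0$ be a Lipschitz function on $B$ that vanishes on $\{u\le t_0\}$. Assume that, for almost every $t$, it is a $C^1$ function of $u$ near each component of $\Sigma_t$, and denote its derivative by $\dot f$. Apply the divergence theorem to $fX$ in $B$ and to $fF\tau$ on $\p B$. Lemma~\ref{lem:point} and the coarea formula give
\begin{equation}\label{eq:weak}
0\le\int\sum_\Sigma\Big(\dot fQ+f\big(\boR-\tfrac j9\boD\big)\Big)\,dt+\int_Bf\,d\err,
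\end{equation}
where $\err$ does not depend on $f$. Here the boundary error $o(1)L(\p\Sigma)$ is bounded using \eqref{eq:QM}, and the mass of $\err$ using \eqref{eq:crude}.

Critical points of $u$ do not affect \eqref{eq:weak}. Near them $F=0$, and $X_2$ is $C^1$ with $\Div X_2\le0$. There $X_1$ is bounded, $\Div X_1\le0$ and $(X_1,\nabla v)\le0$. Multiply $X_1$ by a non-decreasing cut-off function of $v$. The additional term has the favourable sign, and monotone convergence gives \eqref{eq:weak}, with all integrals finite.

First take $f=\varphi(u)^2$, where $\varphi$ increases smoothly from $0$ at $t_0$ to $1$ at $t_1$. By \eqref{eq:QM} and $\boR\le4\pi$, we have $\dot fQ+f\boR\le C_r(|\Sigma|+f\boD)$. So \eqref{eq:weak} and \eqref{eq:crude} give $\int_{t_1}^T\sum\boD\,dt\le C_r/j$. With \eqref{eq:QM} and the Cauchy--Schwarz inequality, this proves \eqref{eq:small}.

Next, \eqref{eq:QM} gives $Q\ge|\Sigma|-C_r\boD$. Hence there is $\Lambda$, independent of $j$, such that every component satisfies
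\begin{equation}\label{eq:side}
\boR\le4\pi\le\Lambda Q+\tfrac j9\boD
\end{equation}
for large $j$. Let $\hat u(x)$ be the supremum, over all curves from $x$ to $q$, of the minimum of $u$ on the curve. This function is Lipschitz, satisfies $\hat u\le u$, and is locally constant on $\{\hat u<u\}$. For a regular value $t\ne u(q)$, we have $\hat u=u$ near $\Gamma_t$ and $\hat u<u$ on all other components of $\Sigma_t$.

Given $0\le\varphi\in C^1_c((t_1,u(q)))$, take
\[
f=\varphi(\hat u)\,e^{-\Lambda(u-\hat u)}.
\]
On the components outside the branch, $\dot f=-\Lambda f$. By \eqref{eq:side}, their contribution to \eqref{eq:weak} is non-positive. Therefore
\[
0\le\int\big(\varphi'Q(\Gamma_t)+\varphi\boR(\Gamma_t)\big)\,dt+\int\varphi\,d(\hat u_*\err),
\]
which is \eqref{eq:mono}.
\end{proof}

We record one consequence. Let $t_1\le t<t'$ be regular values and let $U$ be a component of $\{u>t\}$. Integrate \eqref{eq:pde} over $U\cap\{u<t'\}$ and use $c\le2vs^2$. By \eqref{eq:trace}, \eqref{eq:crude} and \eqref{eq:small},
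\begin{equation}\label{eq:growth}
I\big(\p(U\cap\{u>t'\})\big)-I(\p U)\le2\int_t^{t'}\!\!\int_{\p\Sigma_a}s\,da\le C(t'-t)+o(1).
\end{equation}

\section{The width estimate}\label{sec:proof}

We now prove Theorem~\ref{th:main}. The unit ball has width $\pi$: parallel planes give the upper bound, and the relative isoperimetric inequality at half the volume gives the lower bound. So assume that $(B,g)$ is not the unit ball and, for a contradiction, that
\[
\omega(B,g)\ge\pi.
\]

A set with $P<\pi$ is called \emph{small} if it is joined below $\pi$ to $\emptyset$, and \emph{large} if it is joined below $\pi$ to $B$. By Lemma~\ref{lem:contract} and our assumption, exactly one of the two holds. Taking complements exchanges them. By Lemma~\ref{lem:interp}, there is $\delta_0<|B|/2$ such that every set with $P\le1$ and volume at most $\delta_0$ is small.

\begin{claim}\label{cl:comp}
A large domain $U$ with regular boundary has a large component.
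\end{claim}

\begin{proof}
Suppose all components $U_i$ are small, and let $0<\eps<\pi-P(U)$. By Lemma~\ref{lem:contract}, each $U_i$ is joined below $P(U_i)+\eps$ to $\emptyset$, since it cannot be so joined to $B$. Run these paths one after another, each time taking the symmetric difference with the remaining components. This joins $U$ to $\emptyset$ below $\pi$.
\end{proof}

\subsection{The starting point}

\begin{claim}\label{cl:point}
One can choose $p\in\p B$ such that, for small $\rho$, every surface $\Gamma=\p\Omega$ with $\Omega\subset D_{2\rho}$ satisfies
\[
\boE(\Gamma)\ge\gamma\min\big(L(\p\Gamma),|\Gamma|\big)-C\big(|\Gamma|-|\Omega\cap\p B|\big)_+.
\]
\end{claim}

\begin{proof}
By X.~Wang's theorem~\cite{WX}, $|\p B|<4\pi$. So $\p B$ has a point $p$ of Gauss curvature larger than $1$. By the Gauss equation, either $H_{\p B}(p)>2$ or $\tr_{\p B}\Ric(p)>0$. In the first case the claim is immediate.

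In the second case let $E_3=\p_3/|\p_3|$. Near $p$ we have $\tr_\Gamma\Ric\ge2\gamma-C(1-(N,E_3))$, where $N$ points out of $\Omega$. Put $E=\Omega\cap\p B$. The divergence theorem for $x_3\p_3$ gives $|\Omega|\le C\rho(|\Gamma|+|E|)$. Applied to $E_3$, it then gives
\[
\int_\Gamma(N,E_3)\ge(1-C\rho)|E|-C\rho|\Gamma|.
\]
Hence $\int_\Gamma(1-(N,E_3))\le C\rho|\Gamma|+(|\Gamma|-|E|)_+$, and the claim follows.
\end{proof}

Fix such a point $p$ and such a $\rho\le\rho_0$, with $|D_{2\rho}|\le\delta_0$ and $|D_{2\rho}\cap\p B|\le1/4$. We will choose $r$, then $T$, then $j$.

Put $t_*=t(\rho)$. By Lemma~\ref{lem:barrier}, for small $r$,
\begin{equation}\label{eq:tstar}
\gamma|\log r|\le t_*\le C|\log r|.
\end{equation}
Call a regular value $t$ \emph{good} if $|\Sigma_t|\le I(\Sigma_t)+1/j$. By \eqref{eq:fluxarea}, the other values have measure at most $j^{-19}|B|$. Choose a good value $t_2\in[t_*+\gamma_1/2,t_*+\gamma_1)$. Let $U_*$ be the component of $\{u>t_2\}$ that contains $B\setminus D_{2\rho}$.

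Lemma~\ref{lem:barrier} gives $t(2^nC_0r^2)\ge n\gamma_1$ as long as $2^nC_0r^2\le2\rho_0$. By \eqref{eq:flux}, the branch of any $q\in U_*$ therefore satisfies
\begin{equation}\label{eq:early}
I(\Gamma_t)\le\min\big(Cr^2e^{Ct},\tfrac12\big)\qquad\text{for }t_0<t\le t_2.
\end{equation}
In particular $B\setminus U_*$ is small, so $U_*$ is large.

\begin{claim}\label{cl:length}
There is $\gamma_2\in(0,1)$ with the following property. Let $t>t_*$ be regular, let $U$ be a component of $\{u>t\}$, and let $\Gamma=\p U$. Assume that $P(U)>1$ or $|U|>\delta_0$, and that $\boM(\Gamma)\le7$ and $\int_\Gamma|H|\le\gamma_2$. Then $s\ge\gamma_2/20$ on a part of $\p\Gamma$ of length at least $\gamma_2/2$.
\end{claim}

\begin{proof}
Suppose $L(\p\Gamma)\le\gamma_2$. By \eqref{eq:iso}, $\Gamma$ has area and diameter at most $C\gamma_2$. So one of its two sides has diameter at most $C\gamma_2$. The side $B\setminus U$ contains $p$ and, as $t>t_*$, a point outside $D_\rho$. For small $\gamma_2$ the side of small diameter is thus $U$, contrary to the assumption. Hence $L(\p\Gamma)>\gamma_2$. Since $\int_{\p\Gamma}c^2/s\le7$, the part where $s<\gamma_2/20$ has length at most $\gamma_2/2$.
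\end{proof}

\subsection{The area of the level sets}

\begin{prop}\label{prop:area}
If $r$ is small enough, then for each large $T$ there is $\delta\in(0,1)$ such that the following holds for large $j$. For every regular $t\ge t_2$, each component $U\subset U_*$ of $\{u>t\}$ satisfies $I(\p U)\le\pi-\delta$.
\end{prop}

\begin{proof}
Take $q\in U$ and write $Q(t)=Q(\Gamma_t)$ along its branch. We combine \eqref{eq:mono} with the three parts of Lemma~\ref{lem:mass} in turn. By \eqref{eq:small} and \eqref{eq:fluxarea}, replacing $\boM$ by $Q$ or $|\Gamma_t|$ by $I(\Gamma_t)$ only changes $\err$. Let $\eta\in(0,1/2)$ be a constant to be chosen.

\emph{The mass relaxes to $2\pi$.} Since $s\ge r$, inequality \eqref{eq:trace} gives $\boM\le Cr^{-2}(|\Gamma_t|+\int_{\Gamma_t}|H|)$. By \eqref{eq:early} and \eqref{eq:small}, it follows that $\int_{t_1}^{t_1+1}Q\le C$, with $C$ independent of $r$. On $(t_1,t_2)$, Lemma~\ref{lem:mass}(a) yields
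\[
Q'\le2(2\pi-Q)+Cr^2e^{Ct}+\err.
\]
Hence $Q(t)\le2\pi+Ce^{-2t}+Cr^2e^{Ct}+o(1)$ on $(t_1+1,t_2)$. Choose first $t$ large and then $r$ small. By \eqref{eq:tstar}, we get $Q\le2\pi+\eta/2$ at some time before $t_*$. Lemma~\ref{lem:mass}(b) gives, on the whole branch,
\begin{equation}\label{eq:Qb}
Q'\le2(2\pi-Q)_++\err.
\end{equation}
Therefore
\begin{equation}\label{eq:Qeta}
Q(t)\le2\pi+\eta\qquad\text{for }t\ge t_*.
\end{equation}

\emph{The mass drops below $2\pi$.} Outside a subset of $[t_*,t_2]$ of measure $o(1)$, we have $\boM(\Gamma_t)\le7$, $\int_{\Gamma_t}|H|=o(1)$ and $|\Gamma_t|=I(\Gamma_t)+o(1)\le1$. Also $|U_t|>\delta_0$. Claim~\ref{cl:length} and \eqref{eq:trace} then bound $L(\p\Gamma_t)$ and $|\Gamma_t|$ from below, independently of $r$. By \eqref{eq:flux}, $|\Gamma_t|\le|\p B\setminus U_t|+Cr^2+o(1)$.

For small $r$, Claim~\ref{cl:point} thus gives $\boE(\Gamma_t)\ge2\gamma_3$, where $\gamma_3$ does not depend on $\eta$. By Lemma~\ref{lem:mass}(c),
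\[
Q'\le2(2\pi-Q)_+-\gamma_3+\err\qquad\text{on }[t_*,t_2].
\]
This interval has length at least $\gamma_1/2$. Fix $\eta\le\gamma_1\gamma_3/8$. By \eqref{eq:Qeta}, we obtain $Q(t_2)\le2\pi-\gamma_4$ for some $\gamma_4\in(0,1)$.

\emph{The deficit persists.} By \eqref{eq:Qb}, for $t\ge t_2$,
\[
Q(t)\le2\pi-\gamma_4e^{-2T}+o(1)\le2\pi-4\delta,\qquad\text{where }\delta=\gamma_4e^{-2T}/5.
\]
Now $I(\Gamma_a)\le\boM(\Gamma_a)/2$, and $I(\Gamma_a)\le1/2$ for $a\le t_2$. So, by \eqref{eq:small}, for fixed $\eps\in(0,1)$ the mean of $I(\Gamma_a)$ over $a\in[t-\eps,t]$ is at most $\pi-2\delta+o(1)$. By \eqref{eq:growth}, $I(\Gamma_t)\le\pi-2\delta+C\eps+o(1)$. It remains to take $C\eps\le\delta/2$.
\end{proof}

\subsection{End of the proof}

Fix $r<\gamma_2/40$ for which Proposition~\ref{prop:area} holds. Choose good values $t_2=a_0<a_1<\dots<a_n$, with $a_n\in(T-2,T-1)$ and $a_{i+1}-a_i\le j^{-8}$. By \eqref{eq:crude} and the coarea formula,
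\begin{equation}\label{eq:slab}
\big|\{a_i<u\le a_{i+1}\}\big|\le\frac Cj+j^5\int_{a_i}^{a_{i+1}}|\Sigma_t|\,dt=o(1).
\end{equation}

We construct large components $V_i$ of $\{u>a_i\}$, with $U_*=V_0\supset V_1\supset\dots\supset V_n$. Given $V_i$, put $V'=V_i\cap\{u>a_{i+1}\}$. By Proposition~\ref{prop:area} and \eqref{eq:growth}, both $V_i$ and $V'$ have perimeter at most $\pi-\delta/2$ for large $j$. By \eqref{eq:slab} and Lemma~\ref{lem:interp}, they are joined below $\pi$. Thus $V'$ is large, and Claim~\ref{cl:comp} provides $V_{i+1}$.

Being large, $V_n$ is not empty. Consider the branch of a point $q\in V_n$. For regular $t\in(t_2,T-2)$, the set $U_t$ lies between some $V_{i+1}$ and $V_i$. If $P(U_t)\le1$, then $U_t$ is large by \eqref{eq:slab} and Lemma~\ref{lem:interp}, so $|U_t|>\delta_0$.

By \eqref{eq:small} and \eqref{eq:Qeta}, Claim~\ref{cl:length} therefore applies to $U_t$ for all $t\in(t_2,T-2)$ outside a set of measure $o(1)$. Where $s\ge\gamma_2/20>2r$, Lemma~\ref{lem:law}(2) gives $vs\le60/\gamma_2$. By the coarea formula on $\p B$,
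\[
4\pi\ge|\p B|\ge\int_{t_2}^{T-2}\!\!\int_{\p\Gamma_t}\frac1{vs}\,dt\ge\frac{\gamma_2^2}{120}\,(T-t_2-3).
\]
By \eqref{eq:tstar}, $t_2$ is bounded independently of $T$ and $j$. Choosing $T$ large, and then $j$ large, gives a contradiction. Hence $\omega(B,g)<\pi$, and Theorem~\ref{th:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AMO} V.~Agostiniani, L.~Mazzieri and F.~Oronzio, \emph{A Green's function proof of the positive mass theorem}, Comm. Math. Phys. \textbf{405} (2024).

\bibitem{ES} L.C.~Evans and J.~Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. \textbf{33} (1991).

\bibitem{FL} A.~Fraser and M.~Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. \textbf{96} (2014).

\bibitem{Ge} R.~Geroch, \emph{Energy extraction}, Ann. New York Acad. Sci. \textbf{224} (1973).

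\bibitem{GH} A.~Girouard and T.~H\'eli\`ere, \emph{An elementary counterexample to Escobar's Steklov conjecture on the three-ball}, arXiv:2608.25214.

\bibitem{Gr} M.~Gr\"uter, \emph{Optimal regularity for codimension one minimal surfaces with a free boundary}, Manuscripta Math. \textbf{58} (1987).

\bibitem{Hu} A.~Huber, \emph{On the isoperimetric inequality on surfaces of variable Gaussian curvature}, Ann. of Math. \textbf{60} (1954).

\bibitem{HI} G.~Huisken and T.~Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001).

\bibitem{Iso} \emph{Isoperimetric comparison for $3$-manifolds with nonnegative Ricci curvature and uniformly convex boundary}, preprint, arXiv:2612.15076.

\bibitem{Ko} N.~Korevaar, \emph{Maximum principle gradient estimates for the capillary problem}, Comm. Partial Differential Equations \textbf{13} (1988).

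\bibitem{LZ} M.~Li and X.~Zhou, \emph{Min-max theory for free boundary minimal hypersurfaces, I: regularity theory}, J. Differential Geom. \textbf{118} (2021).

\bibitem{LT} G.M.~Lieberman and N.S.~Trudinger, \emph{Nonlinear oblique boundary value problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc. \textbf{295} (1986).

\bibitem{LMN} Y.~Liokumovich, F.C.~Marques and A.~Neves, \emph{Weyl law for the volume spectrum}, Ann. of Math. \textbf{187} (2018).

\bibitem{MN} F.C.~Marques and A.~Neves, \emph{Rigidity of min-max minimal spheres in three-manifolds}, Duke Math. J. \textbf{161} (2012).

\bibitem{MM} L.~Mazet and A.~Mendes, \emph{Rigidity of min-max minimal disks in $3$-balls with non-negative Ricci curvature}, arXiv:2307.03624.

\bibitem{Me} A.~Mendes, \emph{Rigidity of free boundary surfaces in compact $3$-manifolds with strictly convex boundary}, J. Geom. Anal. \textbf{28} (2018).

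\bibitem{MS} J.H.~Michael and L.M.~Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973).

\bibitem{Mi} T.~Miura, \emph{A diameter bound for compact surfaces and the Plateau--Douglas problem}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{23} (2022).

\bibitem{Pi} J.T.~Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Princeton University Press, 1981.

\bibitem{St} D.~Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. \textbf{122} (2022).

\bibitem{SWW} J.~Sun, L.~Wang and T.~Wang, \emph{Counterexamples to Escobar's conjecture}, arXiv:2608.23063.

\bibitem{To} P.~Topping, \emph{Relating diameter and mean curvature for submanifolds of Euclidean space}, Comment. Math. Helv. \textbf{83} (2008).

\bibitem{WX} X.~Wang, \emph{On compact Riemannian manifolds with convex boundary and Ricci curvature bounded from below}, J. Geom. Anal. \textbf{31} (2021).

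\bibitem{WZ} Z.~Wang, \emph{Min-max minimal hypersurface in manifolds with convex boundary and $\Ric\ge0$}, Math. Ann. \textbf{371} (2018).

\bibitem{Wh} B.~White, \emph{Which ambient spaces admit isoperimetric inequalities for submanifolds?}, J. Differential Geom. \textbf{83} (2009).

\bibitem{XX} C.~Xia and C.~Xiong, \emph{Escobar's conjecture on a sharp lower bound for the first nonzero Steklov eigenvalue}, Peking Math. J. \textbf{7} (2024).

\end{thebibliography}

\end{document}
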